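\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{items}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{\alph{enumi})}}}
 {\end{enumerate}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Hilbert Schemes of at Most 66 Points]
{Hilbert Schemes of at Most 66 Points in Three-Space Have the Expected Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
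In 1984 Iarrobino showed that the Hilbert scheme of $d$ points in
three-space has dimension larger than $3d$, and is therefore reducible,
for $d\ge 78$. Here we study how far this bound could be lowered by
counting parameters. Working in characteristic zero, we prove that the
dimension is exactly $3d$ for $d\le 66$, and that for $d\le 65$ only the
smoothable component has this dimension. For ideals of order at least six
we show that the number 78 is optimal. More generally, we find the exact
dimension of the locus of ideals contained in an even power of the maximal
ideal for a range of colengths. The proofs degenerate the multiplication
matrices until two of them have product zero, and then use the tame
classification of modules over a node. The lengths $67\le d\le 77$ remain
open.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, let
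$P=K[x,y,z]$, and let $\mm=(x,y,z)$. The {\it Hilbert scheme} $\HH^d$
parametrizes the ideals of colength~$d$ in~$P$, and the {\it punctual
Hilbert scheme} $\HH^d_0$ parametrizes those which are $\mm$-primary. The
closure of the set of radical ideals is an irreducible component of~$\HH^d$
of dimension~$3d$, called the {\it smoothable component}. In two variables
the analogous component is the whole Hilbert scheme (see~\cite{F}). In three
variables it is not known when other components first appear
(see~\cite{J}, Problem~V), nor when the dimension first exceeds~$3d$.
Previous work on these questions is of three kinds.

\begin{enumerate}
\item Iarrobino constructed families with more than $3d$ parameters
in~\cite{I1}, and in~\cite{I2}, Example~4.3, he found one of dimension 235
in~$\HH^{78}$. Further large families are given in~\cite{GGGL}
and~\cite{S}, but none of them has $d<78$.

\item The scheme $\HH^d$ is irreducible for $d\le 11$ (see~\cite{DJNT}).
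The introduction of~\cite{GL} reports that Micha{\l}ek has extended this
to $d\le 21$. In this range the dimension is therefore~$3d$.

\item Upper bounds of the order of magnitude $d^{4/3}$ are proved
in~\cite{BI} and~\cite{RS}. For moderate~$d$, however, the tangent spaces
of~$\HH^d$ are much too large to detect the value~$3d$. For instance, the
ideal $\mm^5$ has colength 35 and a tangent space of dimension 315.
\end{enumerate}

Our main result, Theorem~\ref{main}, says that
$$
\dim(\HH^d)=3d \qquad\hbox{for all } d\le 66,
$$
and that for $d\le 65$ every component other than the smoothable one has
dimension less than~$3d$. So no family of dimension at least~$3d$ can
witness reducibility below length~66. This does not determine the first~$d$
with $\dim(\HH^d)>3d$, but it places this number between 67 and~78.

We begin in Section~\ref{Filtered} by replacing the ideals having a given
Hilbert function by triples $(X,Y,Z)$ of commuting matrices. This
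translation is standard (see for instance~\cite{N}, Ch.~1, and~\cite{S}).
Its advantage for us is that a triple can degenerate to a module which is
no longer cyclic. We show that every relevant component contains an
explicit monomial module satisfying $XY=0$, which we call a {\it hook
module} (see Proposition~\ref{degenerate}).

Modules over $K[[x,y]]/(xy)$ were classified by Gelfand and Ponomarev.
In Section~\ref{Vanishing} we use their classification to bound the
dimension of the set of triples with $XY=0$. Since $XY$ is an endomorphism
of the module, its vanishing can be expressed near a hook module by a small
number of equations. Together with Krull's principal ideal theorem, this
yields the {\it hook bound} of Section~\ref{Hook}
(see Theorem~\ref{hookbound}).

The last two sections evaluate this bound. In Section~\ref{Even} we treat
ideals contained in~$\mm^{2k}$, where it is sharp in infinitely many cases
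(see Theorem~\ref{even}). In particular, Iarrobino's number 78 cannot be
lowered using ideals in~$\mm^6$ (see Corollary~\ref{six}). In
Section~\ref{Small} we prove the main theorem and show where the estimate
stops (see Example~\ref{limit}). No computer calculation is needed, and the
guiding principle can be found in a children's book.

\begin{flushright}
\small\it
One only understands the things that one tames.\\
\rm (Antoine de Saint-Exup\'ery)
\end{flushright}

\section{Filtered Commuting Matrices}\label{Filtered}

Throughout the paper, all loci carry their reduced structure. The
{\it Hilbert function} of an $\mm$-primary ideal~$I$ is the sequence
$h=(h_0,h_1,\dots)$ given by $h_i=\dim_K\,(\mm^i+I)/(\mm^{i+1}+I)$. We write
$h_{\ge i}=h_i+h_{i+1}+\cdots$ and $d=h_{\ge 0}$. The ideals with Hilbert
function~$h$ form a locally closed subset $\HH_h$ of~$\HH^d_0$, and finitely
many of these subsets cover~$\HH^d_0$. We fix~$h$ such that $\HH_h$ is not
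empty.

Let $V=\bigoplus_i V_i$ be a graded vector space with $\dim_K(V_i)=h_i$, and
let $v$ be a basis vector of~$V_0$. The algebra
$E=\End_K(V)=\bigoplus_{k\in\mathbb{Z}} E_k$ is graded, too. The group~$G$ of
units of~$E_{\ge 0}$ is the stabilizer of the filtration $(V_{\ge i})$. It is
connected and has dimension $g=\dim_K(E_{\ge 0})$.

\begin{definition}
Let $\CC_h$ be the set of all triples $T=(X,Y,Z)$ of pairwise commuting
elements of~$E_{\ge 1}$. Every such triple turns~$V$ into a $P$-module with
$\mm^iV\subseteq V_{\ge i}$. We denote by $\CC_h^\circ$ the open subset
of~$\CC_h$ on which $\mm^iV=V_{\ge i}$ for all $i\ge 0$.
\end{definition}

\begin{proposition}\label{compare}
We have $\dim(\CC_h^\circ)=\dim(\HH_h)+g-d$.
\end{proposition}

\begin{proof}
For $T\in\CC_h^\circ$, the module~$V$ is generated by~$v$. Hence
$T\mapsto\Ann(v)$ defines a morphism $\CC_h^\circ\to\HH_h$. Its fiber over~$I$
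corresponds bijectively to the set of linear isomorphisms $P/I\to V$ which
map~$1$ to~$v$ and $\mm^i(P/I)$ onto~$V_{\ge i}$ for all~$i$. This set is
not empty, and the stabilizer of~$v$ in~$G$ acts simply transitively on it.
The orbit $Gv=V\setminus V_{\ge 1}$ has dimension~$d$. Thus every fiber has
dimension $g-d$.
\end{proof}

For a monomial ideal~$J$ of finite colength, we let $\OO$ be the order ideal
of all terms outside~$J$. We write
$x^{a'}y^{b'}z^{c'}\preceq x^ay^bz^c$ if
$$
a'\le a,\qquad a'+b'\le a+b,\qquad a'+b'+c'\le a+b+c.
$$
The ideal~$J$ is {\it strongly stable}\/ with respect to $x>y>z$ if and only
if $t\in\OO$ and $t'\preceq t$ imply $t'\in\OO$. We shall use this property
without further mention.

\begin{definition}
Let $J\subset P$ be a strongly stable $\mm$-primary ideal.
\begin{items}
\item The {\it level}\/ of a term $t=x^ay^bz^c$ is $\omega(t)=\min\{a,b\}$.
\item The {\it hook module} of~$J$ is the graded $P$-module
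$$
M(J)=\bigoplus_{j\ge 0}L_j,\qquad\hbox{where }\;
L_j=(J+(xy)^j)/(J+(xy)^{j+1}).
$$
\end{items}
\end{definition}

The set $\OO$ is a $K$-basis of~$M(J)$, and the terms keep their usual
degrees. A term~$u$ maps $t\in\OO$ to~$ut$ if $ut\in\OO$ and
$\omega(ut)=\omega(t)$, and to zero otherwise. In particular, $z$ acts as it
does on~$P/J$, whereas $xy$ acts as zero. The summand~$L_j$ is generated
by~$(xy)^j$.

\begin{proposition}{\bf (Degeneration to a Hook Module)}\label{degenerate}\\
Let $\mathcal{W}$ be an irreducible component of~$\CC_h$ which
meets~$\CC_h^\circ$. Then $\mathcal{W}$ contains a triple of elements
of~$E_1$ whose associated graded module structure on~$V$ is isomorphic
to~$M(J)$ for a strongly stable ideal~$J$ with Hilbert function~$h$.
\end{proposition}

\begin{proof}
The connected group $G\times\GL_3$ acts on~$\CC_h$ by conjugation and by
linear changes of coordinates. Hence it preserves the closed
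set~$\mathcal{W}$. Starting from $T\in\mathcal{W}\cap\CC_h^\circ$, we take
three limits for $s\to 0$.

First let $\lambda(s)\in G$ act on~$V_i$ by~$s^i$. The limit of
$s^{-1}\lambda(s)T\lambda(s)^{-1}$ is the homogeneous part of~$T$ of degree
one. It lies in~$\CC_h^\circ$ as well. So we may assume that $V\cong P/I$ as
graded modules, for a homogeneous ideal~$I$.

After a general change of coordinates, the leading term ideal~$J$ of~$I$
with respect to the degree reverse lexicographic ordering is strongly
stable (see~\cite{E}, Thms.~15.20 and~15.23). We identify~$\OO$ with the
corresponding homogeneous basis of~$V$. Choose an integral weight~$w$ which
orders the terms of degree $\le d$ in the same way as the term ordering,
and let $\lambda(s)$ multiply $t\in\OO$ by~$s^{-w(t)}$. Passing from~$X$
to $s^{w(x)}\lambda(s)X\lambda(s)^{-1}$ multiplies the coefficient of~$t'$ in
the normal form of~$xt$ by $s^{w(xt)-w(t')}$. Whenever this coefficient is
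non-zero and $t'\ne xt$, the exponent is positive. We treat $Y$ and~$Z$
likewise and obtain in the limit the multiplication matrices of~$P/J$.

Finally, we conjugate these matrices by $t\mapsto s^{\omega(t)}t$. Since
multiplication by an indeterminate never lowers the level, the limit exists.
It retains exactly the entries which preserve the level, and thus
defines~$M(J)$.
\end{proof}

\section{Triples with a Vanishing Product}\label{Vanishing}

Let $\mathcal{N}_d$ be the set of all triples $(X,Y,Z)$ of commuting nilpotent
$d\times d$ matrices with $XY=0$. To estimate its dimension, we use the
following part of the classification of Gelfand and Ponomarev
(see~\cite{GP} and~\cite{BR}). Every indecomposable finite dimensional module
over $K[[x,y]]/(xy)$ is a {\it string module} or a {\it band module}. In each
dimension there are finitely many string modules, and the band modules form
finitely many families, each given by matrices which depend polynomially on
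one parameter in $K\setminus\{0\}$.

The proof below adapts the usual count of commuting nilpotent pairs by
orbits and centralizers (see for instance~\cite{B}).

\begin{proposition}\label{nodal}
We have $\dim(\mathcal{N}_d)\le d^2$.
\end{proposition}

\begin{proof}
By the classification, every pair $(X,Y)$ occurring in~$\mathcal{N}_d$ is
conjugate to a member of one of finitely many families
$(X_\lambda,Y_\lambda)$ with $\lambda\in (K\setminus\{0\})^b$, where $b\ge 0$
and the matrices are block diagonal with at least~$b$ blocks. Let
$A_\lambda$ be the algebra of matrices commuting with $X_\lambda$
and~$Y_\lambda$. It suffices to consider a locally closed set~$B$ of
parameters on which $c=\dim_K(A_\lambda)$ is constant.

The matrices which are scalar on every block form a subspace of~$A_\lambda$
of dimension at least~$b$. It meets the closed cone of nilpotent elements
only in zero. Hence this cone has dimension at most $c-b$, and the set
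$$
\mathcal{S}=\{(\lambda,Z)\mid \lambda\in B,\; Z\in A_\lambda
\hbox{ nilpotent}\}
$$
has dimension at most~$c$.

Now we map $\GL_d\times\mathcal{S}$ to~$\mathcal{N}_d$ by
$(\gamma,\lambda,Z)\mapsto\gamma(X_\lambda,Y_\lambda,Z)\gamma^{-1}$. The
fiber through $(\gamma,\lambda,Z)$ contains
$(\gamma\alpha^{-1},\lambda,\alpha Z\alpha^{-1})$ for every unit~$\alpha$
of~$A_\lambda$. Thus all non-empty fibers have dimension at least~$c$, and
the image has dimension at most $d^2+c-c=d^2$. Finitely many such images
cover~$\mathcal{N}_d$.
\end{proof}

\section{The Hook Bound}\label{Hook}

The endomorphisms of a hook module form a graded vector space. We are going
to count all of them except for those of degrees zero and one.

\begin{definition}
For a strongly stable $\mm$-primary ideal~$J$, we let
$$
e^+(J)=\dim_K\End_P(M(J))_{\ge 2},\qquad
e^-(J)=\dim_K\End_P(M(J))_{<0},
$$
and $e(J)=e^+(J)+e^-(J)$.
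\end{definition}

\begin{theorem}{\bf (The Hook Bound)}\label{hookbound}\\
If $\HH_h$ is not empty, there exists a strongly stable ideal~$J$ with
Hilbert function~$h$ such that $\dim(\HH_h)\le d+e(J)$.
\end{theorem}

\begin{proof}
Choose an irreducible component~$\mathcal{W}$ of~$\CC_h$ which
meets~$\CC_h^\circ$ and has dimension $\dim(\CC_h^\circ)$. Let
$T_0=(X_0,Y_0,Z_0)\in\mathcal{W}$ and~$J$ be as in
Proposition~\ref{degenerate}.

First we show that, near~$T_0$, the condition $XY=0$ is given by $e^+(J)$
equations. For $T=(X,Y,Z)\in\mathcal{W}$, consider the linear map
$$
\Phi_T:\; E_{\ge 2}\longrightarrow E^3,\qquad
\theta\longmapsto([X,\theta],\,[Y,\theta],\,[Z,\theta]).
$$
The kernel of~$\Phi_{T_0}$ has dimension $e^+(J)$. Let $E'$ be a complement
of this kernel in~$E_{\ge 2}$. For all~$T$ in an open
neighborhood~$\mathcal{U}$ of~$T_0$ in~$\mathcal{W}$, the restriction
of~$\Phi_T$ to~$E'$ is injective. The product~$XY$ lies in~$E_{\ge 2}$ and
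satisfies $\Phi_T(XY)=0$. On~$\mathcal{U}$ it therefore vanishes if and only
if its residue class in $E_{\ge 2}/E'$ vanishes. Since $X_0Y_0=0$, Krull's
theorem yields an irreducible closed subset $\mathcal{Y}$ of~$\mathcal{U}$
which contains~$T_0$, on which $XY=0$, and for which
\begin{equation}\label{first}
\dim(\mathcal{W})\le\dim(\mathcal{Y})+e^+(J).
\end{equation}

Next we bound $\dim(\mathcal{Y})$. The elements of~$E_{\ge 1}$ are nilpotent.
Hence conjugation defines a morphism
$\GL(V)\times\mathcal{Y}\to\mathcal{N}_d$. Its fiber over~$T_0$ embeds into
$$
\{\gamma\in\GL(V)\mid \gamma^{-1}T_0\,\gamma\in (E_{\ge 1})^3\}.
$$
A tangent vector $\theta\in E$ to this set at the identity has the property
that its commutators with $X_0$, $Y_0$ and~$Z_0$ lie in~$E_{\ge 1}$. These
three matrices are homogeneous of degree one. So the homogeneous
components of~$\theta$ of negative degree commute with them. It follows that
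the fiber has dimension at most $g+e^-(J)$ at the point $(1,T_0)$. The source
of the morphism is irreducible. By the theorem on the dimension of fibers
and Proposition~\ref{nodal}, we get
\begin{equation}\label{second}
d^2+\dim(\mathcal{Y})\le d^2+g+e^-(J).
\end{equation}

Inequalities (\ref{first}) and~(\ref{second}) give
$\dim(\mathcal{W})\le g+e(J)$. Now Proposition~\ref{compare} finishes the
proof.
\end{proof}

The number $e(J)$ can be read off the order ideal. If $(xy)^j\in\OO$, we call
a term $t\in\OO$ {\it $j$-admissible} if it is annihilated in~$M(J)$ by
$\Ann(L_j)$.

\begin{lemma}\label{admissible}
Let $J$ be a strongly stable $\mm$-primary ideal with Hilbert function~$h$.
\begin{items}
\item We have $e(J)=\sum_j e_j$, where the sum is over all~$j$ with
$(xy)^j\in\OO$, and where $e_j$ is the number of $j$-admissible terms whose
degree is neither $2j$ nor $2j+1$.
\item A $j$-admissible term of degree less than~$2j$ is divisible
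by~$x^{j+1}$.
\item We have $e_0\le h_{\ge 2}$ and $e_1\le h_{\ge 4}$. The only term of
degree less than four which can be $2$-admissible is~$x^3$.
\end{items}
\end{lemma}

\begin{proof}
The module~$L_j$ is cyclic with a generator of degree~$2j$. Hence
$\Hom_P(L_j,M(J))$ is the submodule of~$M(J)$ annihilated by the monomial
ideal $\Ann(L_j)$, with degrees lowered by~$2j$. This submodule is spanned
by terms. This proves~a).

To show~b), let $c\ge 1$ be minimal with $x^jy^jz^c\in J$. Then $z^c$
annihilates~$L_j$. If $\deg(t)<2j$ and $x^{j+1}$ does not divide~$t$, we have
$tz^c\preceq x^jy^jz^{c-1}$. Thus $tz^c\in\OO$, and $t$ is not $j$-admissible.
Claim~c) follows from a) and~b).
\end{proof}

The following two families show that nothing is lost in general.

\begin{example}
For $h=(1,1,\dots,1)$ and $d\ge 2$ we have $xy\in J$. The theorem yields
$\dim(\HH_h)\le 2d-2$, which is the dimension of the curvilinear locus.

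For $h=(1,3,6,6,2)$ we have $x^2y^2\in J$, because twelve terms of degree
four are $\preceq x^2y^2$. We obtain $\dim(\HH_h)\le 18+14+2=34$. Again this
is the true dimension (see~\cite{J}, Section~2.1).
\end{example}

\section{Ideals of Even Order}\label{Even}

For $k\ge 1$, let $d_k=\binom{2k+2}{3}$ be the colength of~$\mm^{2k}$. By
induction on~$k$, we have $d_1+\cdots+d_k=k(k+1)^2(k+2)/3$, and hence
\begin{equation}\label{sum}
(k+1)d_k-(d_1+\cdots+d_k)=k^2(k+1)^2.
\end{equation}

\begin{theorem}{\bf (Ideals in an Even Power of the Maximal Ideal)}%
\label{even}\\
Let $k\ge 1$, let $0\le s\le (k+1)(3k+2)/2$, and let $d=d_k+s$.
\begin{items}
\item The set of all $I\in\HH^d_0$ with $I\subseteq\mm^{2k}$ has dimension
at most
$$
k^2(k+1)^2+(k+1)s.
$$
\item Equality holds if $s=k(k+1)+2r$ for an integer $r\ge 0$.
\end{items}
\end{theorem}

\begin{proof}
Let $N=(k+1)(2k+1)$ and $N'=(k+1)(2k+3)$ be the numbers of terms of degrees
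$2k$ and $2k+1$. To prove~a), we let $h$ be the Hilbert function of an ideal
in the given set and choose~$J$ as in Theorem~\ref{hookbound}. Then $\OO$
contains all terms of degree less than~$2k$.

First suppose that $(xy)^k\in\OO$. There are $(k+1)(3k+2)/2$ terms of
degree~$2k$ which are $\preceq (xy)^k$. By the hypothesis on~$s$, we get
$h_{2k}=s$ and $h_{2k+1}=0$. Thus $\HH_h$ is a Grassmannian of dimension
$$
s(N-s)=k^2(k+1)^2+(k+1)s-\bigl(s-k(k+1)\bigr)^2.
$$

Now suppose that $(xy)^k\in J$. Let $j<k$, and assume that $t$ is a
$j$-admissible term of degree less than~$2j$. By
Lemma~\ref{admissible}.b, its exponent of~$x$ exceeds its exponent of~$y$.
So $x^{2k-2j}t$ has the same level as~$t$. It also has degree less than~$2k$,
and therefore $x^{2k-2j}$ does not annihilate~$t$. On the other hand,
$(xy)^k\preceq x^{2k-j}y^j$ shows that $x^{2k-2j}$ annihilates~$L_j$. This
contradiction proves $e_j\le h_{\ge 2j+2}=d-d_{j+1}$. Consequently, we have
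$$
\dim(\HH_h)\le (k+1)d-(d_1+\cdots+d_k),
$$
and claim~a) follows from~(\ref{sum}).

Next we show~b). Let $h_i=\binom{i+2}{2}$ for $i<2k$, let
$h_{2k}=m=k(k+1)+r$, let $h_{2k+1}=r$, and let $h_i=0$ for $i>2k+1$. We have
$r\le m<N$, so that $h$ is a Hilbert function by Macaulay's theorem. For
Hilbert functions of this shape, \cite{S}, Thm.~1.1 gives the lower bound
$$
\dim(\HH_h)\ge m(N-m)+r\bigl(N'-r-2(N-m)\bigr).
$$
(For $r=0$ this is the dimension of the Grassmannian. See also~\cite{I2}
and~\cite{GGGL}.) The right-hand side equals $k(k+1)^3+2r(k+1)$, which is
the number in~a).
\end{proof}

The case $k=3$ and $r=5$ is Iarrobino's family, whose Hilbert function is
$(1,3,6,10,15,21,17,5)$. Thus we obtain the following optimality statement.

\begin{corollary}\label{six}
For $56\le d\le 78$, let $\mathcal{L}_d\subseteq\HH^d$ be the set of all
translates of $\mm$-primary ideals contained in~$\mm^6$. Then we have
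$\dim(\mathcal{L}_d)\le 4d-77$. In particular, $\dim(\mathcal{L}_d)\le 3d$ for
$d\le 77$, whereas $\dim(\mathcal{L}_{78})=235$.
\end{corollary}

\begin{proof}
For $k=3$, the theorem allows $s=d-56\le 22$ and gives the bound
$144+4s=4d-80$, with equality for $s=22$. The translations add three
parameters.
\end{proof}

\section{Hilbert Schemes of at Most 66 Points}\label{Small}

In this section we drop the assumption on the order. The main task is to
count the $2$-admissible terms.

\begin{lemma}\label{count}
Let $J$ be a strongly stable ideal of colength~$d$ with $x^2y^2\in\OO$, and
let $q$ be the number of $2$-admissible terms of degree at least six. Then we
have $q\le\max\{19,\,d-46\}$.
\end{lemma}

\begin{proof}
Let us say that these $q$ terms are {\it counted}\/ and that the other terms
in~$\OO$ are {\it uncounted}. We assume that at most 45 terms are uncounted
and have to show $q\le 19$. The 31 terms $\preceq x^2y^2$ are uncounted.
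There are 46 terms $\preceq x^2y^3$, all of degree at most five. Therefore
we have $x^2y^3\in J$, and hence $x^3y^2\in J$. Thus both $x$ and~$y$
annihilate~$L_2$ and all counted terms. We distinguish two cases.

\smallskip
{\it Case 1: $x^2y^2z\in J$.} Here $z$ annihilates the counted terms, too.
Hence a counted term $x^ay^bz^c$ is determined by the pair $(a,b)$. If
$a\ge 2$, we have $a+b\le 3$, since otherwise $x^2y^2z\preceq x^ay^bz^c$.
This leaves three pairs with $a\ge 2$.

If $y^8$ were in~$\OO$, the 21 terms in $y$ and~$z$ of degrees 5, 6 and~7
would be uncounted, and $31+21>45$. So we have $y^8\in J$ and $a+b\le 7$.
This leaves $8+7=15$ pairs with $a\le 1$. Altogether, we get $q\le 18$.

\smallskip
{\it Case 2: $x^2y^2z\in\OO$.} The 43 terms $\preceq x^2y^2z$ are uncounted.
Let $u$ be the number of further terms of degree at most five in~$\OO$, and
for $i\ge 6$ let $u_i$ be the number of uncounted terms of degree~$i$. Our
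assumption says that
$$
u+u_6+u_7+\cdots\le 2.
$$

We claim that, for $i\ge 6$, at most $2u_i$ terms of degree $i+1$
in~$\OO$ are different from~$z^{i+1}$. If there is at least one such term,
then $yz^i\in\OO$, so that $z^i$ is uncounted. If there are at least three,
one of them satisfies $a+b\ge 2$. Then $y^2z^{i-1}\in\OO$, so that
$yz^{i-1}$ is uncounted as well. If there are at least five, one of them
satisfies $a\ge 2$ or $a+b\ge 3$. Then $x^2z^{i-1}$ or $y^3z^{i-2}$ lies
in~$\OO$, and $xz^{i-1}$ or $y^2z^{i-2}$ is a third uncounted term of
degree~$i$. This is impossible, and the claim follows.

Next we look at degree six. No term of this degree in~$\OO$ is divisible
by~$x^3$, because $x^3$, $x^3z$ and $x^3z^2$ would force $u\ge 3$. Apart
from~$z^6$, there are eleven terms with $a\le 2$ and $a+b\le 4$. Since
$x^2y^3\in J$, the only other candidates are $y^5z$ and~$y^6$, which require
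$y^5\in\OO$, and $xy^4z$ and~$xy^5$, which require $xy^4\in\OO$. Each of
$y^5$ and $xy^4$ contributes to~$u$ if it lies in~$\OO$. Hence at most
$11+2u$ terms of degree six in~$\OO$ are different from~$z^6$.

Finally, the claim shows $h_7\le 5$. As twelve terms of degree seven are
$\preceq x^2y^2z^3$, we have $x^2y^2z^3\in J$. Thus $z^3$ annihilates~$L_2$,
and at most three powers of~$z$ are counted. By adding up, we find
$$
q\le 3+(11+2u)+2(u_6+u_7+\cdots)\le 18,
$$
and the proof is complete.
\end{proof}

\begin{theorem}{\bf (The Expected Dimension)}\label{main}
\begin{items}
\item For $2\le d\le 73$, we have $\dim(\HH^d_0)\le\max\{3d-4,\;4d-69\}$.
\item For $d\le 66$, we have $\dim(\HH^d)=3d$.
\item For $d\le 65$, every irreducible component of~$\HH^d$ other than the
smoothable one has dimension less than~$3d$.
\end{items}
\end{theorem}

\begin{proof}
First we prove~a). Let $h$ be a Hilbert function occurring in~$\HH^d_0$, and
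let $J$ be as in Theorem~\ref{hookbound}. If $x^2y^2\in J$,
Lemma~\ref{admissible} yields
$$
\dim(\HH_h)\le d+h_{\ge 2}+h_{\ge 4}\le d+2(d-2)=3d-4.
$$

Now let $x^2y^2\in\OO$. There are $28+21+15+10=74$ terms $\preceq x^3y^3$.
Hence we have $x^3y^3\in J$ and $e(J)=e_0+e_1+e_2$. Let $\varepsilon=1$ if
$x^3\in\OO$, and $\varepsilon=0$ otherwise. All other terms of degree at most
three lie in~$\OO$, so that $h_{\ge 2}=d-4$ and $h_{\ge 4}=d-19-\varepsilon$.
With $q$ as in Lemma~\ref{count}, Lemma~\ref{admissible}.c gives
$e_2\le q+\varepsilon$ and
$$
\dim(\HH_h)\le d+(d-4)+(d-19-\varepsilon)+(q+\varepsilon)=3d-23+q.
$$
Thus the claim follows from Lemma~\ref{count}.

To prove b) and~c), we decompose a finite scheme into its connected
components. The schemes whose components have lengths $n_1,\dots,n_r$ form
a constructible subset of~$\HH^d$ of dimension at most
$\sum_i(3+\dim(\HH^{n_i}_0))$. The $i$-th summand is~3 if $n_i=1$. By~a), it
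is at most $3n_i-1$ if $2\le n_i\le 65$, and at most $3n_i$ if $n_i=66$. This
shows~b). For $d\le 65$ it also shows that the non-reduced schemes form a set
of dimension less than~$3d$. Every component other than the smoothable one
is contained in this set, and c) follows.
\end{proof}

The same decomposition gives b) and~c) for every smooth irreducible
quasi-projective threefold over~$K$. Moreover, part~c) links the question of
irreducibility to Problem~IV of~\cite{J}, which asks whether a component
of~$\HH^d$ can have dimension less than~$3d$.

\begin{corollary}
For every $d\le 65$, the scheme $\HH^d$ is irreducible if and only if it has
no irreducible component of dimension less than~$3d$.
\end{corollary}

Our last example explains the number 66.

\begin{example}\label{limit}
The strongly stable ideal $J=(x^3)+x^2\mm^4+x\,\mm^6+\mm^8$ has Hilbert
function $(1,3,6,9,12,15,13,8)$ and colength~67. We have
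$$
\Ann(L_1)=(xy,\,x^2,\,xz^3)+(y,z)^5 \quad\hbox{and}\quad
\Ann(L_2)=(x)+\mm^2.
$$
For $j=0,1,2$, every term of degree at least $2j+2$ in~$\OO$ is
$j$-admissible, and no term of degree less than~$2j$ is. Hence
$d+e(J)=67+63+48+21=199$, which is one more than the value $3d-3$ needed in
the proof of the theorem. This does not produce a large family. It only
shows that maximizing $e(J)$ over all strongly stable ideals is not
sufficient for $d=67$.
\end{example}

Thus we leave open whether $\dim(\HH^d)=3d$ for $67\le d\le 77$. By
Theorem~\ref{main} and Corollary~\ref{six}, a failure would have to come from
a family of $\mm$-primary ideals of colength at least~67 which contain an
element of order at most five.

\end{document}
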